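# On the Parameterised Complexity of the Subnet Prune and Regraft Distance

Claude

*Autonomous unpublished manuscript*

**Abstract.** The subnet prune and regraft (SNPR) operation induces a metric on rooted phylogenetic networks. Klawitter and Linz proved that the SNPR-distance between a tree and a network is fixed-parameter tractable in the distance. We extend their theorem to pairs of networks and show that it cannot be extended to all pairs. The distance from a network $N$ to an arbitrary network can be computed in linear time when the distance, the treewidth of $N$, and a new parameter of $N$ are bounded. The new parameter is zero for trees and at most one for tree-child networks. For tree-child $N$ of any treewidth, we give a linear-time constant-factor approximation. In contrast, approximating the distance between two tree-based networks within any constant factor is NP-hard, and is W[1]-hard when parameterised by the distance.

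## 1 Introduction

Rooted phylogenetic networks describe evolutionary histories that include events such as hybridisation and horizontal gene transfer. A common way to compare two such histories is to count the local rearrangements needed to turn one into the other. For trees, the standard rearrangement is rooted subtree prune and regraft (rSPR). The induced distance is NP-hard to compute, but fixed-parameter tractable in the distance [BS05]. Bordewich et al. [BLS17] generalised rSPR to the subnet prune and regraft (SNPR) operation on networks.

Klawitter and Linz [KL19] studied the SNPR-distance between a tree and a network. They characterised it by displayed trees and by agreement forests, and proved that it is fixed-parameter tractable in the distance [KL19, Theorem 8]. They asked whether agreement forests can be generalised to two networks. Subsequently, Klawitter [Kla19] introduced an agreement distance $d_{\mathrm{AD}}$ with $d_{\mathrm{AD}}\le d_{\mathrm{SNPR}}\le 6d_{\mathrm{AD}}$. Kelk et al. [KLS25] used agreement digraphs to bound a weighted SNPR-distance between tree-child networks within a factor of two. These bounds are structural, and Kelk et al. note that it remains open how to compute rearrangement distances between two networks. We know of no earlier fixed-parameter algorithm, approximation guarantee, or parameterised lower bound for the SNPR-distance between two networks.

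This paper provides all three. First, we introduce the *landmark depth* $h(N)$ of a network $N$. We show that computing $d_{\mathrm{SNPR}}(N,N')$ is fixed-parameter tractable in the distance, the treewidth of $N$, and $h(N)$, with no assumption on $N'$. Trees have treewidth one and landmark depth zero, so this contains the tractability theorem of Klawitter and Linz. It also covers tree-child networks of bounded treewidth and, under a mild condition, networks of bounded level. Second, if $N$ is tree-child, we approximate the distance within a constant factor in linear time. Third, we show that the general problem is W[1]-hard in the distance and has no fixed-parameter constant-factor approximation unless $\mathrm{FPT}=\mathrm{W}[1]$. This holds even for tree-based networks of landmark depth at most three.

Two of our methods have well-known origins. Applying Courcelle's theorem to display graphs goes back to Bryant and Lagergren [BL06]. It was used for distances between trees by Kelk et al. [KISW16], and for a tree and a network by Janssen et al. [JJK+19]. Our contribution here is to express the isomorphism of two networks in this setting. The hardness proof adapts the parity gadget of Cai et al. [CFI92], which O'Donnell et al. [OWWZ14] used for approximate graph isomorphism.

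Section 2 fixes notation. Section 3 contains the exact algorithm, Section 4 the approximation, and Section 5 the hardness result. Open problems follow in Section 6.

## 2 Preliminaries

We mostly use the terminology of [KL19]. Let $X=\{1,\dots,n\}$.

**Phylogenetic networks.** A *network* on $X$ is a directed acyclic graph, possibly with parallel edges, whose vertices are of four *kinds*:

- a unique *root* $\rho$, with in-degree zero and out-degree one;
- *leaves*, with in-degree one and out-degree zero, labelled bijectively by $X$;
- *inner tree vertices*, with in-degree one and out-degree two;
- *reticulations*, with in-degree two and out-degree one.

A *tree vertex* is any vertex that is not a reticulation, and a *reticulation edge* is an edge into a reticulation. Isomorphisms preserve leaf labels, and $\mathcal N_n$ is the set of networks on $X$ up to isomorphism. A network $N$ with $r$ reticulations has $n+r-1$ inner tree vertices and $|N|=2n-1+3r$ edges.

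A vertex $u$ *dominates* $v$ if every directed path from $\rho$ to $v$ contains $u$. Domination is transitive, and it totally orders the dominators of any vertex. Let $\mathrm{vis}(u)$ be the set of leaves dominated by $u$. We call $u$ *visible* if $\mathrm{vis}(u)\neq\emptyset$.

**Classes of networks.** A network is *tree-child* if every non-leaf vertex has a child that is a tree vertex. It is *reticulation-visible* if all reticulations are visible. It is *tree-based* if it has a spanning tree rooted at $\rho$ with leaf set $X$. These classes are denoted by $\mathcal{TC}_n$, $\mathcal{RV}_n$, and $\mathcal{TB}_n$.

A *blob* is a maximal 2-edge-connected subgraph with at least two vertices. Every reticulation lies in a blob, and exactly one cut-edge enters each blob. The head of a cut-edge is a tree vertex that dominates all its descendants. The *level* of a network is the largest number of reticulations in a blob.

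**SNPR.** An SNPR operation on an edge $(u,v)$ has one of three types.

- (SNPR$^0$) For an inner tree vertex $u$, delete $(u,v)$ and suppress $u$. Then subdivide an edge that is not a descendant of $v$, and add an edge from the new vertex to $v$.
- (SNPR$^+$) Subdivide $(u,v)$ with $v'$. Then subdivide an edge that is not a descendant of $v'$, and add an edge from the new vertex to $v'$.
- (SNPR$^-$) For an inner tree vertex $u$ and a reticulation $v$, delete $(u,v)$ and suppress both ends.

For $\mathcal C\in\{\mathcal N_n,\mathcal{TC}_n,\mathcal{RV}_n,\mathcal{TB}_n\}$, let $d_{\mathcal C}(N,N')$ be the least number of operations that transform $N$ into $N'$ with all intermediate networks in $\mathcal C$. This is a metric on $\mathcal C$ [BLS17, Corollary 3.3]. We write $d_{\mathrm{SNPR}}$ for $d_{\mathcal N_n}$. The following observation is used in each of the next three sections.

**Lemma 1.** *Let $d_{\mathrm{SNPR}}(N,N')\le k$. There are a set $U\subseteq V(N)$ with $|U|\le 4k$ and an injective partial map $\psi\colon V(N)\to V(N')$ with the following properties.*

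1. *The map $\psi$ preserves kinds and labels, and is defined on the root and all leaves.*
2. *If $v\notin U$, then $\psi$ is defined on $v$ and its parents, and maps the parents of $v$ onto the parents of $\psi(v)$.*
3. *At most $6k$ vertices of $N'$ lie outside $\psi(V(N)\setminus U)$.*

*Proof.* Follow the vertices of $N$ through a shortest sequence, and let $\psi$ send each vertex that is never suppressed to its copy in $N'$. Say that an operation *affects* a vertex if it suppresses that vertex or changes one of its incoming edges.

An SNPR$^0$ affects only $u$, the children of $u$, and the head of the subdivided edge. An SNPR$^+$ affects only the heads of the subdivided edges. An SNPR$^-$ affects only $u$, $v$, and their children. So each operation affects at most four existing vertices, and it creates at most two. Let $U$ be the set of vertices of $N$ that are ever affected. $\square$

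**Treewidth and logic.** We write $\mathrm{tw}(N)$ for the treewidth of the underlying undirected graph of $N$. The treewidth of a relational structure is that of its Gaifman graph. Monadic second-order (MSO) logic allows quantification over elements and over sets of elements; see [FG06].

**Theorem 2** (Bodlaender [Bod96], Courcelle [Cou90]). *Whether a structure $\mathcal A$ has treewidth at most $t$ can be decided in time $f(t)|\mathcal A|$. If it does, then whether it satisfies an MSO sentence $\Phi$ can be decided in time $g(t,|\Phi|)|\mathcal A|$. Here $f$ and $g$ are computable.*

## 3 Computing the SNPR-distance between two networks

The plan is to describe $k$ operations on $N'$ by an MSO sentence and then to test whether the result is isomorphic to $N$. The difficulty lies in this test, because MSO logic cannot quantify over bijections. We therefore identify each vertex of $N$ by a short description that refers only to leaves.

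If $Y$ is nonempty, then the vertices $v$ with $\mathrm{vis}(v)=Y$ dominate a common leaf, so they are totally ordered by domination. If there are any such vertices, we call the one nearest the root the *top vertex* for $Y$. A *landmark* is a leaf or a top vertex. The *landmark depth* $h(N)$ is the least $h\ge0$ such that every reticulation has a directed path to a landmark that contains at most $h$ reticulations, counting its ends.

**Lemma 3.** *Let $P$ be a directed path from $u$ to $w$, where $u$ and $w$ are visible and $\mathrm{vis}(u)\ne\mathrm{vis}(w)$. Then $P$ contains a landmark.*

*Proof.* Let $z$ be the top vertex for $\mathrm{vis}(w)$, and suppose that $z\notin P$. Since $z$ dominates $w$, it lies on every path from $\rho$ to $u$. Hence $\mathrm{vis}(u)\subseteq\mathrm{vis}(z)=\mathrm{vis}(w)$. Thus $u$ and $w$ dominate a common leaf, and so $u$ dominates $w$. This gives $\mathrm{vis}(w)\subseteq\mathrm{vis}(u)$, a contradiction. $\square$

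An *exit* of a vertex $v$ is the last edge of a directed path from $v$ to a leaf or a reticulation whose internal vertices are all inner tree vertices. The paths from $v$ to its exits branch as a tree. In particular, distinct inner tree vertices have distinct sets of exits.

**Proposition 4.** *Let $N$ have $r$ reticulations and level $\ell$. Then $\mathrm{tw}(N)\le\ell+1\le r+1$ and $h(N)\le r$. Moreover,*

1. *if $N$ is tree-child, then $h(N)\le1$;*
2. *if $N$ is reticulation-visible and has no parallel edges, then $h(N)\le2$;*
3. *if at least two cut-edges leave each blob, then $h(N)\le2\ell$.*

*Proof.* Each blob becomes a tree after at most $\ell$ edges are deleted, which gives the treewidth bound. The bound $h(N)\le r$ is immediate. For (1), every reticulation reaches a leaf through tree vertices.

For (2), let $q$ be a reticulation. We are done if an exit of $q$ ends in a leaf. By Lemma 3, we are also done if an exit ends in a reticulation $q'$ with $\mathrm{vis}(q')\ne\mathrm{vis}(q)$. Suppose that neither happens. Then $q$ dominates the heads of all its exits, and any two of these heads are comparable under domination. But each head can be reached through $q$ while avoiding the others. So all exits have the same head $q'$. If there are two exits, they are parallel. If there is only one, it is the edge $(q,q')$, and the other edge into $q'$ shows that $q$ does not dominate $q'$. Both cases are contradictions.

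For (3), follow a directed path from a reticulation until it leaves its blob through a cut-edge with head $z$. If $z$ is a leaf, we are done. Otherwise, let $B$ be the blob containing $z$, or $B=\{z\}$ if there is none. Continue the path until it leaves $B$ through a cut-edge with head $w$. At least two cut-edges leave $B$, so $\emptyset\ne\mathrm{vis}(w)\subsetneq\mathrm{vis}(z)$. The path contains at most $2\ell$ reticulations and, by Lemma 3, a landmark. $\square$

The *display graph* of $N$ and $N'$ is obtained from their disjoint union by identifying equally labelled leaves.

**Lemma 5.** *If $d_{\mathrm{SNPR}}(N,N')\le k$, then the display graph of $N$ and $N'$ has treewidth at most $2\,\mathrm{tw}(N)+6k+1$.*

*Proof.* Take $U$ and $\psi$ from Lemma 1, and let $W=V(N')\setminus\psi(V(N)\setminus U)$. Start with an optimal tree decomposition of $N$. For each $v\notin U$, add $\psi(v)$ to every bag containing $v$. Then add $W$ to all bags.

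The bags containing any given vertex still form a subtree. An edge of $N'$ with no end in $W$ is the image of an edge of $N$, by Lemma 1(2). Hence every edge lies in a bag. Each bag has at most $2(\mathrm{tw}(N)+1)+6k$ vertices. $\square$

We encode a pair of networks as a structure whose elements are the vertices and edges of their display graph. Each network has two binary relations, which record the tails and the heads of its edges. The treewidth of this structure is at most the maximum of two and the treewidth of the display graph. Reachability is expressible in MSO logic. Hence so are domination, the statement $Y=\mathrm{vis}(v)$, and the properties of being a landmark or an exit.

**Lemma 6.** *Given $h$, one can compute an MSO sentence $\mathrm{Iso}_h$ with the following property. If $N,M\in\mathcal N_n$ and $h(N)\le h$, then $(N,M)$ satisfies $\mathrm{Iso}_h$ if and only if $N$ and $M$ are isomorphic.*

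*Proof.* A *colouring* of a network gives the two edges into each reticulation the colours $0$ and $1$, one each. It can be specified by a set of edges. Given a colouring, consider a directed path from a reticulation $q$ to a landmark $z$. It gives $q$ the *address* $(Y,\varepsilon,\omega)$, where $Y=\mathrm{vis}(z)$, the bit $\varepsilon$ records whether $z$ is a leaf, and $\omega$ lists the colours of the reticulation edges along the path.

An address belongs to at most one reticulation. Indeed, $(Y,\varepsilon)$ determines $z$. The path is then recovered by walking backwards from $z$, using the letters of $\omega$ from the end to choose edges at reticulations. The walk stops at the first reticulation for which no letter remains. For each fixed $\omega$, having the address $(Y,\varepsilon,\omega)$ is MSO-expressible, because the path consists of $|\omega|$ edges of prescribed colours joined by paths without reticulation edges.

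Given colourings of both networks, define a relation $\approx$ between $V(N)$ and $V(M)$ as follows.

- The roots are related, and each leaf is related to itself.
- Two reticulations are related if they share an address with $|\omega|<h$.
- Two inner tree vertices are related if every exit of either one corresponds to an exit of the other. Here two exits *correspond* if their heads are related and, when the heads are reticulations, their colours agree.

There are fewer than $2^h$ words $\omega$ to consider, so $\approx$ is MSO-definable. Let $\mathrm{Iso}_h$ state that there are colourings for which $\approx$ is a bijection that preserves the number of edges from any vertex to any other. If $\mathrm{Iso}_h$ holds, then the networks are isomorphic.

Conversely, let $\theta$ be an isomorphism from $N$ to $M$. Colour $N$ arbitrarily and transfer the colouring along $\theta$. Since $h(N)\le h$, every reticulation $q$ of $N$ has an address with $|\omega|<h$. Moreover, $q$ and $\theta(q)$ have the same addresses. By uniqueness, $q$ is related to $\theta(q)$ and to nothing else. Consequently, each exit $e$ corresponds only to $\theta(e)$. Inner tree vertices are determined by their exits, so $\approx$ is exactly $\theta$. $\square$

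The main result of this section follows by combining the last two lemmata.

**Theorem 7.** *Let $\mathcal C\in\{\mathcal N_n,\mathcal{TC}_n,\mathcal{RV}_n,\mathcal{TB}_n\}$ and $N,N'\in\mathcal C$. Then $d=d_{\mathcal C}(N,N')$ can be computed in time*
$$f\bigl(d,\mathrm{tw}(N),h(N)\bigr)\cdot(|N|+|N'|)$$
*for a computable function $f$.*

*Proof.* The condition $h(N)\le h$ is MSO-expressible for each $h$. So we can first compute $\mathrm{tw}(N)$ and $h=h(N)$ by Theorem 2, trying increasing values.

Membership in $\mathcal C$ is also MSO-expressible. For $\mathcal{TB}_n$, one asks for a set of edges containing exactly one edge into each non-root vertex and at least one edge out of each non-leaf vertex. The other cases follow directly from the definitions.

For $k\ge0$, let $\mathcal A_k$ be the structure of $(N,N')$ together with $5k$ isolated elements marked as spare. An SNPR operation consists of at most four deletions, additions, suppressions, and subdivisions. It needs at most five new elements and alters a bounded number of pairs in the tail and head relations. The new relations are therefore defined by quantifier-free formulas in the old relations and the elements involved.

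Given a sentence $\Psi$, let $\Psi^+$ state that either $\Psi$ holds, or it holds after one SNPR operation on the second network whose result lies in $\mathcal C$. To write the second alternative, quantify existentially over the elements involved. Require that they satisfy the degree and descendant conditions of an operation, and that the new ones are distinct unused spare elements. Then substitute the updated relations into $\Psi$ and into the sentence for $\mathcal C$.

Let $\Phi_k$ arise from $\mathrm{Iso}_h$ by applying this construction $k$ times. By Lemma 6 and the symmetry of $d_{\mathcal C}$, the structure $\mathcal A_k$ satisfies $\Phi_k$ if and only if $d\le k$.

Now consider $k=0,1,2,\dots$ in turn. If the display graph has treewidth greater than $2\,\mathrm{tw}(N)+6k+1$, then $d\ge d_{\mathrm{SNPR}}(N,N')>k$ by Lemma 5. Otherwise, evaluate $\Phi_k$ on $\mathcal A_k$ by Theorem 2. The first successful value of $k$ is $d$. $\square$

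Proposition 4 now gives the following special cases, each of which includes the case where $N$ is a tree.

**Corollary 8.** *For arbitrary $N'$, computing $d_{\mathrm{SNPR}}(N,N')$ is fixed-parameter tractable when parameterised by the distance together with any one of the following:*

1. *the number of reticulations of $N$;*
2. *the level of $N$, provided that at least two cut-edges leave each blob of $N$;*
3. *the treewidth of $N$, provided that $N$ is tree-child, or is reticulation-visible without parallel edges.*

## 4 Using leaves to approximate the SNPR-distance

We next show that no bound on the treewidth is needed if $N$ is tree-child and a constant-factor error is allowed. The idea is to locate almost every vertex of $N$ in $N'$ by walking up from a leaf. We first show that a map preserving most edges yields a short SNPR-sequence. This is similar in spirit to Klawitter's upper bound [Kla19], but we give a direct proof.

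**Lemma 9.** *Let $\varphi\colon V(N)\to V(N')$ be an injective partial map that preserves kinds and labels and maps $\kappa$ edges of $N$ to distinct edges of $N'$. Put $\delta=\max\{|N|,|N'|\}-\kappa$. Then $d_{\mathrm{SNPR}}(N,N')\le5\delta$.*

*Proof.* Suppose first that $N$ and $N'$ have equally many reticulations. We show that $3\delta$ operations suffice. Extend $\varphi$ to a bijection that preserves kinds and labels, and use it to identify the vertex sets. Apart from the $\kappa$ common edges, $N$ has $\delta$ *old* edges and $N'$ has $\delta$ *new* edges. Degrees agree in the two networks. So there are bijections $\alpha$ and $\beta$ from new edges to old edges such that $\alpha$ preserves tails and $\beta$ preserves heads.

For each old edge $e=(u,v)$, apply an SNPR$^+$ that adds an edge from a new vertex on $e$ to a new reticulation directly above leaf 1. The new reticulations and leaf 1 form a directed path $Z$ that no edge leaves. We treat $Z$ as a single vertex in the role of leaf 1. Each old edge $e$ has now become a path $Q_e$ from $u$ to $Z$, together with an edge $e^*$ from the internal vertex of $Q_e$ to $v$.

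Fix a topological order of $N'$, and process the new edges in the order of their heads. For a new edge $e'=(u,v)$, prune $\beta(e')^*$ and regraft it onto $Q_{\alpha(e')}$. The tail of the pruned edge is an inner tree vertex. Every vertex preceding $v$ already has its parents from $N'$, up to the internal vertices of the paths $Q_e$. Since $u$ precedes $v$, the vertex $v$ is neither $u$ nor an ancestor of $u$. So this is a valid SNPR$^0$.

Afterwards, each $Q_e$ again has exactly one internal vertex. Deleting the last edge of each $Q_e$ by an SNPR$^-$ gives $N'$.

In the remaining case, we may assume by symmetry that $N'$ has $s\ge1$ more reticulations than $N$. Then $\delta\ge3s\ge3$. Apply $s$ operations SNPR$^+$ to $N$, each of which subdivides the current root edge twice. This destroys at most one common edge. Hence $d_{\mathrm{SNPR}}(N,N')\le s+3(\delta+1)\le5\delta$. $\square$

Now let $N$ be tree-child. It has no parallel edges, and both parents of each reticulation are inner tree vertices. For each non-leaf vertex, fix a child that is a tree vertex and call it the *successor*. Following successors partitions $V(N)$ into directed paths that end in leaves, which we call *strands*. A vertex is *paired* if it is a parent of a reticulation, and *single* otherwise.

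Let $v$ be a single vertex that is neither the root nor a leaf. If $v$ is a reticulation, let $P_v$ be the part of its strand strictly below $v$. Otherwise, let $P_v$ be the strand starting at the child of $v$ that is not its successor. The paths $P_v$ are pairwise disjoint and consist of tree vertices.

For a reticulation $q$, write $v_1,v_2$ for its parents and $c_1,c_2$ for their successors. We say that $q$ *rests on* a reticulation $q'$ if $c_1$ and $c_2$ are the parents of $q'$. Each reticulation rests on at most one other, and at most one rests on it. So the reticulations split into maximal chains, which we call *ladders*.

Given any $N'\in\mathcal N_n$, we construct a partial map $\varphi$ in three steps.

1. Map the root and the leaves to their counterparts. For every other single vertex $v$, start in $N'$ at the leaf that ends $P_v$, and move to the parent $|V(P_v)|$ times. If each step leaves a vertex of in-degree one and the final vertex has the same kind as $v$, let $\varphi(v)$ be that vertex.
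2. Process each ladder from the bottom. For a reticulation $q$ and $i\in\{1,2\}$, put $\Lambda_i=\{\varphi(c_i)\}$ if $c_i$ is single or $q$ rests on a reticulation. Otherwise, let $\Lambda_i$ be the set of parents of $\varphi(q_i)$, where $q_i$ is the reticulation child of $c_i$. Undefined values give $\Lambda_i=\emptyset$. If $\varphi(q)$ is defined and its parents are two distinct inner tree vertices, map $v_1,v_2$ bijectively to them. Whenever possible, do so such that $\varphi(v_i)$ has a child in $\Lambda_i$ for both $i$.
3. Whenever several vertices have the same image, keep $\varphi$ defined on only one of them.

**Theorem 10.** *There are a constant $c$ and a linear-time algorithm that, given $N\in\mathcal{TC}_n$ and $N'\in\mathcal N_n$, returns a number $D$ with*
$$d_{\mathrm{SNPR}}(N,N')\le D\le c\cdot d_{\mathrm{SNPR}}(N,N').$$

*Proof.* Construct $\varphi$, and return $D=5\delta$ with $\delta$ as in Lemma 9. This takes linear time because the paths $P_v$ are disjoint. Let $d=d_{\mathrm{SNPR}}(N,N')$. Lemma 9 gives $d\le D$, so it remains to show that $\delta=O(d)$.

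Take $U$ and $\psi$ from Lemma 1 with $k=d$, and consider $\varphi$ before Step 3. Call a vertex $v$ *sound* if $v\notin U$ and, in case $v$ is single, $\varphi(v)=\psi(v)$. If $P_v$ avoids $U$, then Step 1 gives $\varphi(v)=\psi(v)$. Hence at most $2|U|$ vertices are unsound.

If a reticulation $q$ is sound, then $\varphi$ maps $\{v_1,v_2\}$ onto $\{\psi(v_1),\psi(v_2)\}$. We call $q$ *crossed* if it is sound and $\varphi(v_1)=\psi(v_2)$. We call $q$ *clean* if $q$, $c_1$, $c_2$, and any reticulation children of $c_1$ and $c_2$ are sound. Each unsound vertex prevents at most three reticulations from being clean.

Suppose that $q$ is clean and does not rest on a crossed reticulation. We claim that $q$ is not crossed. The children of $\psi(v_i)$ are $\psi(q)$ and $\psi(c_i)$, and $\psi(c_i)\in\Lambda_i$. So the uncrossed choice meets the condition in Step 2. If $c_1$ is single or $q$ rests on a reticulation, then $\Lambda_1=\{\psi(c_1)\}$. Otherwise, $\Lambda_1$ consists of the $\psi$-images of the parents of $q_1$, and $c_2$ is not one of these parents. In both cases $\psi(v_2)$ has no child in $\Lambda_1$, so the crossed choice fails. This proves the claim.

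A *run* is a maximal sequence of consecutive crossed reticulations in a ladder. By the claim, the lowest member of each run is not clean. Hence there are $O(d)$ runs.

Let $\tau$ be the permutation of $V(N)$ that exchanges the two parents of every crossed reticulation. It maps edges to edges, with at most four exceptions per run. These are the edges into the parents of the highest member and the edges from the parents of the lowest member to their successors. Furthermore, $\psi$ maps every edge whose head is outside $U$ to an edge. Thus the injective partial map $\psi\circ\tau$ maps all but $O(d)$ edges of $N$ to edges of $N'$.

The maps $\varphi$ and $\psi\circ\tau$ agree except on unsound single vertices and on parents of unsound reticulations. There are $O(d)$ such vertices, and $\varphi$ is injective on the others. So Step 3 discards $O(d)$ vertices. All degrees are at most three, and therefore the final map satisfies $\kappa\ge|N|-O(d)$. Since $|N'|\le|N|+3d$, we obtain $\delta=O(d)$. $\square$

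## 5 Hardness of the SNPR-distance between tree-based networks

We now show that Theorem 7 fails without the treewidth parameter and that Theorem 10 fails for tree-based networks, under standard assumptions. We use the following result on the nearest codeword problem, stated in its parity-check form.

**Theorem 11** (Arora et al. [ABSS97], Bhattacharyya et al. [BBE+21]). *Fix $\gamma\ge1$. Given a linear system over $\mathbb F_2$ and an integer $k$, consider distinguishing between the case that some solution has at most $k$ nonzero entries and the case that no solution has at most $\gamma k$ nonzero entries. This problem is NP-hard, and it is W[1]-hard when parameterised by $k$.*

By Gaussian elimination, we may assume that the system is solvable. Call its variables *weighted*. Replace each equation $x_{a_1}+\dots+x_{a_t}=\beta$ by
$$z_0+z_0+z_0=0,\qquad z_{i-1}+x_{a_i}+z_i=0\quad(1\le i\le t),\qquad z_t+z_t+z_t=\beta,$$
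where the $z_i$ are new unweighted variables. Discard variables that do not occur. We obtain a system $\Sigma$ in variables $x_1,\dots,x_m$ whose equations have the form $x_a+x_b+x_c=\beta$, where $a,b,c$ need not be distinct. Let $\mathrm{opt}(\Sigma)$ be the least number of weighted variables equal to 1 in a solution. This is the minimum weight of a solution of the original system.

Informally, we represent each variable by two long paths, and setting it to 1 means exchanging them. This costs one operation for a weighted variable and nothing for an unweighted one. Each equation is checked $m$ times, so that a short sequence of operations cannot interfere with all the checks.

A *junction* is a reticulation together with its child, which is an inner tree vertex. A *sink* is a reticulation together with its child, which is a leaf. Edges enter these pieces at the reticulation, and two edges leave a junction from its tree vertex. We construct a network $N(\Sigma)$ as follows.

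**Variables.** Let $x_a$ occur $o_a$ times, counted with multiplicity. Create two directed paths, called *rails*, with vertices $y_a(\mu,i)$ for $1\le\mu\le mo_a$. Here $i\in\mathbb F_2$ names the rail and $\mu$ is the *position*. The last vertices of the two rails are the parents of a sink.

If $x_a$ is unweighted, add a vertex $g_a$ with children $y_a(1,0)$ and $y_a(1,1)$. If $x_a$ is weighted, add a vertex $g_a$ with children $y_a(1,0)$ and $g'_a$. In this case, the children of $g'_a$ are $y_a(1,1)$ and a new leaf $l_a$. Join $g_1,\dots,g_m$ to the root by a fixed binary tree.

Split the positions of $x_a$ into $m$ consecutive blocks of length $o_a$. Within each block, assign the positions bijectively to the occurrences of $x_a$.

**Equations.** For each $\lambda\in\{1,\dots,m\}$ and each equation $x_a+x_b+x_c=\beta$, add a *gadget*. Let $(u_0,u_1)$, $(v_0,v_1)$, and $(w_0,w_1)$ be the pairs of rail vertices assigned to its three occurrences in the $\lambda$th blocks. Give $u_i$ a new child $u'_i$ and $v_j$ a new child $v'_j$. Then add the following pieces, with indices in $\mathbb F_2$.

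| Piece | Parents |
|---|---|
| junction $p_{ij}$ | $u'_i$ and $v'_j$ |
| junction $t_i$ | $p_{i0}$ and $p_{i1}$ |
| junction $s_l$ | the two $p_{ij}$ with $i+j=l+\beta$ |
| junction $q_l$ | $s_l$ and $w_l$ |
| two sinks | $t_0$ and $t_1$ |
| one sink | $s_0$ and $s_1$ |
| two sinks | $q_0$ and $q_1$ |

*Layer* $\lambda$ consists of these gadgets and the rail vertices in the $\lambda$th blocks. All leaves receive distinct labels.

The result is a network of polynomial size without parallel edges. Every reticulation reaches a leaf by a path with at most three reticulations, so $h(N(\Sigma))\le3$.

Every parent of a reticulation is an inner tree vertex, and such a network is tree-based (see also [FS15]). Indeed, by Hall's theorem we can choose one edge into each reticulation so that the chosen edges have distinct tails. Deleting them leaves a spanning tree with leaf set $X$.

Let $N'=N(\Sigma)$. Let $N$ be constructed in the same way, with the same names and leaf labels, after replacing every right-hand side $\beta$ by 0.

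**Lemma 12.** *We have*
$$\tfrac14\,\mathrm{opt}(\Sigma)\le d_{\mathrm{SNPR}}(N,N')\le d_{\mathcal{TB}_n}(N,N')\le\mathrm{opt}(\Sigma).$$

*Proof.* For the upper bound, fix an optimal solution $x$. For each weighted $x_a=1$, prune the edge $(g_a,y_a(1,0))$ and regraft it onto the edge into $l_a$. This SNPR$^0$ exchanges the places from which the two rails hang. All parents of reticulations remain inner tree vertices, so each intermediate network is tree-based.

Now map $y_a(\mu,i)$ to $y_a(\mu,i+x_a)$. In each gadget for $x_a+x_b+x_c=\beta$, fix the sinks and map
$$u'_i\mapsto u'_{i+x_a},\quad v'_j\mapsto v'_{j+x_b},\quad p_{ij}\mapsto p_{i+x_a,\,j+x_b},\quad t_i\mapsto t_{i+x_a},\quad s_l\mapsto s_{l+x_c},\quad q_l\mapsto q_{l+x_c}.$$
The edges into the $s_l$ are preserved because $i+j=l$ implies $(i+x_a)+(j+x_b)=(l+x_c)+\beta$. The other gadget edges are preserved by construction. The rails of an unweighted variable hang from a common parent, so they can be exchanged freely. Thus the map extends to an isomorphism from the modified network to $N'$.

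For the lower bound, take $U$ and $\psi$ from Lemma 1 with $k=d_{\mathrm{SNPR}}(N,N')$. It suffices to show that $|U|\ge\mathrm{opt}(\Sigma)$. This is clear if $|U|\ge m$. Otherwise, some layer avoids $U$. Consider a gadget in that layer, and apply Lemma 1(2) repeatedly, starting from its leaves.

The map $\psi$ fixes each sink. So it permutes each of the pairs $\{t_0,t_1\}$, $\{s_0,s_1\}$, and $\{q_0,q_1\}$. Write $\psi(t_i)=t_{i+\xi}$ and $\psi(q_l)=q_{l+\zeta}$. The parents of $q_l$ are $s_l$ and $w_l$, so
$$\psi(s_l)=s_{l+\zeta}\quad\text{and}\quad\psi(w_l)=w_{l+\zeta}.$$
Similarly, $\psi$ maps $\{p_{i0},p_{i1}\}$ onto $\{p_{i+\xi,0},p_{i+\xi,1}\}$. The only common parent of $p_{i0}$ and $p_{i1}$ is $u'_i$, so $\psi(u'_i)=u'_{i+\xi}$. It follows that $\psi(v'_j)=v'_{j+\eta}$ for some $\eta\in\mathbb F_2$, and hence
$$\psi(p_{ij})=p_{i+\xi,\,j+\eta},\qquad\psi(u_i)=u_{i+\xi},\qquad\psi(v_j)=v_{j+\eta}.$$
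In $N$, the junction $p_{00}$ is a parent of $s_0$. Therefore $p_{\xi\eta}$ is a parent of $s_\zeta$ in $N'$, which means that
$$\xi+\eta+\zeta=\beta.\tag{1}$$

Say that position $\mu$ of $x_a$ has *shift* $\sigma$ if $\psi(y_a(\mu,i))=y_a(\mu,i+\sigma)$ for both $i$. We have shown that every position in the chosen layer has a shift. If a position $\mu>1$ has a shift and its vertices avoid $U$, then position $\mu-1$ has the same shift, by Lemma 1(2). So all positions of $x_a$ in the layer have a common shift, which we take as the value of $x_a$. By (1), these values solve $\Sigma$.

Finally, let $x_a$ be weighted with value 1. Suppose that $U$ contains neither $l_a$ nor a vertex on the rails of $x_a$. Then position 1 has shift 1, so $\psi(y_a(1,1))=y_a(1,0)$. Taking parents gives $\psi(g'_a)=g_a$. But $\psi(l_a)=l_a$ gives $\psi(g'_a)=g'_a$, a contradiction. Hence $U$ contains a separate vertex for each weighted variable with value 1, and $|U|\ge\mathrm{opt}(\Sigma)$. $\square$

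**Theorem 13.** *Fix $\gamma\ge1$. Distinguishing $d_{\mathrm{SNPR}}(N,N')\le k$ from $d_{\mathrm{SNPR}}(N,N')>\gamma k$ is NP-hard, and it is W[1]-hard when parameterised by $k$. This holds even if $N$ and $N'$ are tree-based, have no parallel edges, have equally many reticulations, and have landmark depth at most three. The same is true for $d_{\mathcal{TB}_n}$.*

*Proof.* Apply Theorem 11 with $4\gamma$ in place of $\gamma$, and construct $N$ and $N'$ as above. By Lemma 12, both distances are at most $k$ if $\mathrm{opt}(\Sigma)\le k$, and both exceed $\gamma k$ if $\mathrm{opt}(\Sigma)>4\gamma k$. $\square$

Since $\gamma$ is arbitrary, the theorem transfers to every measure that is equivalent to the SNPR-distance up to constant factors.

**Corollary 14.** *Let $d^*$ be a function on pairs of networks such that $c_1d^*\le d_{\mathrm{SNPR}}\le c_2d^*$ for positive constants $c_1,c_2$. Then approximating $d^*$ within any constant factor is NP-hard, and is W[1]-hard when parameterised by $d^*$. In particular, this applies to the agreement distance of [Kla19].*

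## 6 Concluding remarks

The tractability theorem of Klawitter and Linz remains true when the tree is replaced by any network of bounded treewidth and bounded landmark depth. It does not extend to all networks unless $\mathrm{FPT}=\mathrm{W}[1]$. Corollary 14 also bears on their question about agreement forests. A characterisation for two networks may still exist, but under the same assumption it cannot yield a fixed-parameter algorithm, even an approximate one.

Our algorithms settle questions of complexity and are not practical as they stand. The function $f$ in Theorem 7 comes from Courcelle's theorem, so the algorithm of [KL19] remains preferable when one input is a tree. The constant in Theorem 10 is also large.

Two questions remain open. First, can the landmark depth be removed from Theorem 7? The distance cannot be removed, since the problem is NP-hard for trees [BS05, BLS17], and the treewidth cannot be removed by Theorem 13. Second, is the exact SNPR-distance between two tree-child networks fixed-parameter tractable in the distance alone? By Theorem 10, a hardness proof for this case could not establish arbitrarily large gaps, so it would need a different approach from that of Section 5.

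## References

[ABSS97] S. Arora, L. Babai, J. Stern, and Z. Sweedyk. The hardness of approximate optima in lattices, codes, and systems of linear equations. *J. Comput. Syst. Sci.* 54:317–331, 1997.

[BBE+21] A. Bhattacharyya, É. Bonnet, L. Egri, S. Ghoshal, Karthik C. S., B. Lin, P. Manurangsi, and D. Marx. Parameterized intractability of even set and shortest vector problem. *J. ACM* 68(3), 2021. arXiv:1909.01986.

[Bod96] H. L. Bodlaender. A linear-time algorithm for finding tree-decompositions of small treewidth. *SIAM J. Comput.* 25:1305–1317, 1996.

[BLS17] M. Bordewich, S. Linz, and C. Semple. Lost in space? Generalising subtree prune and regraft to spaces of phylogenetic networks. *J. Theor. Biol.* 423:1–12, 2017.

[BS05] M. Bordewich and C. Semple. On the computational complexity of the rooted subtree prune and regraft distance. *Ann. Comb.* 8:409–423, 2005.

[BL06] D. Bryant and J. Lagergren. Compatibility of unrooted phylogenetic trees is FPT. *Theor. Comput. Sci.* 351:296–302, 2006.

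[CFI92] J.-Y. Cai, M. Fürer, and N. Immerman. An optimal lower bound on the number of variables for graph identification. *Combinatorica* 12:389–410, 1992.

[Cou90] B. Courcelle. The monadic second-order logic of graphs I: Recognizable sets of finite graphs. *Inf. Comput.* 85:12–75, 1990.

[FG06] J. Flum and M. Grohe. *Parameterized Complexity Theory*. Springer, 2006.

[FS15] A. R. Francis and M. Steel. Which phylogenetic networks are merely trees with additional arcs? *Syst. Biol.* 64:768–777, 2015.

[JJK+19] R. Janssen, M. Jones, S. Kelk, G. Stamoulis, and T. Wu. Treewidth of display graphs: bounds, brambles and applications. *J. Graph Algorithms Appl.* 23, 2019. arXiv:1809.00907.

[KISW16] S. Kelk, L. van Iersel, C. Scornavacca, and M. Weller. Phylogenetic incongruence through the lens of monadic second order logic. *J. Graph Algorithms Appl.* 20:189–215, 2016.

[KLS25] S. Kelk, S. Linz, and C. Semple. Bounding the SNPR distance between two tree-child networks using generalised agreement forests. *Electron. J. Combin.* 32(3), P3.46, 2025.

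[Kla19] J. Klawitter. The agreement distance of rooted phylogenetic networks. *Discrete Math. Theor. Comput. Sci.* 21(3), #19, 2019.

[KL19] J. Klawitter and S. Linz. On the subnet prune and regraft distance. *Electron. J. Combin.* 26(2), P2.3, 2019.

[OWWZ14] R. O'Donnell, J. Wright, C. Wu, and Y. Zhou. Hardness of robust graph isomorphism, Lasserre gaps, and asymmetry of random graphs. In *Proc. SODA*, 2014.
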